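\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\theoremstyle{remark}
\newtheorem{rem}[thm]{REMARK}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}_L}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\ed}{\varepsilon_d}
\newcommand{\tw}{\widetilde w}
\newcommand{\tb}{\widetilde b}

\begin{document}

\title{The van der Waals attraction of two metallic wires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two parallel wires at distance $d$, each carrying a one-dimensional electron gas with Coulomb repulsion $1/|x|$ and a neutralizing background. We prove that, in the thermodynamic limit and at all densities, their binding energy per unit length is asymptotic to an explicit constant times $d^{-2}(\ln d)^{-3/2}$. This law was predicted from the zero-point energy of plasmons. A sum of pairwise London forces would give $d^{-5}$.
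\end{abstract}

\maketitle

\section{INTRODUCTION}

The van der Waals attraction of neutral atoms is well understood mathematically. Morgan and Simon \cite{MS} justified its expansion in inverse powers of the distance. Lieb and Thirring \cite{LT} proved that suitably oriented neutral molecules always attract at least like the inverse sixth power, and Anapolitanos and Sigal \cite{AS} established London's law for systems of atoms under natural spectral assumptions.

For two parallel wires at distance $d$, summing London's law gives an energy of order $d^{-5}$ per unit length. For conductors this is expected to be wrong. In 1971 Chang, Cooper, Drummond and Young \cite{CCDY} predicted a much slower decay, essentially $d^{-2}$. Dobson, White and Rubio \cite{DWR} obtained the law $d^{-2}(\ln d)^{-3/2}$ within the random phase approximation (RPA) and proposed it as a benchmark for van der Waals density functionals. Drummond and Needs \cite{DN} tested it by quantum Monte Carlo calculations for one-dimensional electron gases; see also \cite{Mi}. They found significant quantitative differences from the RPA, and for two-dimensional layers of low density they questioned its asymptotic form. To our knowledge neither the exponent nor the constant has been derived from the Schr\"odinger equation. The wires have no spectral gap in the thermodynamic limit, so the perturbation theory used for atoms does not apply.

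Here we prove the law, with its constant, for the one-dimensional electron gas. The densities and masses in the two wires are arbitrary. In particular, the interaction inside a wire need not be weak.

For the upper bound on the energy we dress each configuration of one wire with the displacement it induces in the other. As in \cite{LT}, the gain is of second order and can be evaluated by sum rules. The lower bound requires more, since one has to exclude that a wire responds more strongly than the RPA predicts. Our first theorem provides the necessary inequality. It is of the type known as Gaussian domination \cite{DLS,KLS}, but it rests on the convexity of the Coulomb energy in the ordered positions of the electrons. The use of convexity for one-dimensional plasmas goes back to Brascamp and Lieb \cite{BL1}; see \cite{Pe} for a recent application to classical Riesz gases.

The results are stated in Section 2 and proved in Sections 3 and 4. In Section 5 we evaluate the constant for identical wires and comment on the model.

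\section{DEFINITIONS AND MAIN RESULTS}

We set $\hbar=e=1$ and use periodic boundary conditions, $\T=\R/L\Z$. Wave numbers $k$ run over $(2\pi/L)\Z$. For a function or measure $f$ on $\T$ we put $\hat f(k)=L^{-1/2}\int e^{-ikx}f(dx)$, and functions of $k$ act on $f$ as Fourier multipliers. We write $(f,g)$ and $\|f\|$ for the $L^2$ product and norm, and $\langle\,\cdot\,\rangle$ for expectation values.

A wire with $N$ electrons of mass $m$ and density $\rho=N/L$ is described by
\begin{equation}
H=-\frac1{2m}\sum_{i=1}^N\partial_i^2+\sum_{i<j}v_L(x_i-x_j)+{\rm const},
\end{equation}
where
\[
v_L(x)=\frac1{|x|}+\sum_{q\geq1}\Big(\frac1{|x+qL|}+\frac1{|x-qL|}-\frac2{qL}\Big),\qquad |x|<L,
\]
is the periodic Coulomb potential. The uniform background only contributes to the constant, which cancels in the binding energy. We choose it so that the potential energy vanishes for equally spaced electrons. The operator is defined by its quadratic form on $L^2(\T^N)$, and $E$ is its ground state energy. The charge density is
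\[
\nu=\sum_{i}\delta_{x_i}-\rho,\qquad \hat\nu(0)=0 .
\]

The Fourier transform of $(x^2+d^2)^{-1/2}$ is $w(k)=2K_0(|k|d)$, with $K_0$ the modified Bessel function. Two parallel wires $\al=1,2$ at distance $d$ are therefore described by
\begin{equation}
{\bf H}=H_1+H_2+(\nu_1,w\nu_2).
\end{equation}
With ${\bf E}=\inf{\rm spec}\,{\bf H}$, the {\it binding energy per unit length} is
\begin{equation}
{\mathcal B}_L(d)=\frac{E_1+E_2-{\bf E}}L .
\end{equation}

\begin{rem}
Spin and statistics may be ignored. Since $1/|x|$ is not integrable, functions of finite energy vanish when two electrons of the same wire meet. Take a non-negative symmetric ground state and multiply it, for each wire, by $\prod_{i<j}{\rm sgn}\sin(\pi(x_i-x_j)/L)$, and for even $N$ also by $e^{i\pi\sum x_i/L}$. The result is antisymmetric, and its energy is larger by at most $\pi^2N/(2mL^2)$ per wire. Thus the fermionic ground state energies, with or without spin, differ from ours by $O(1/L)$.
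\end{rem}

Our first theorem concerns a single wire. For large $d$ we introduce
\begin{equation}\label{par}
\begin{gathered}
\la=(\ln d)^5,\qquad \ka=\la/d,\qquad a_0=\la^{-10},\qquad a_1=\la^{-9},\\
\eta=\frac{\ln\ln d}{\ln d},\qquad \delta=d^{-2}(\ln d)^{-3}.
\end{gathered}
\end{equation}
Fix a smooth even function $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. The smoothed charge density is $\sigma=\chi(k/\ka)\nu$. We also need the operator with a screened Coulomb tail,
\begin{equation}
H^R=H-V_R,\qquad V_R=(\nu,K_0(|k|R)\nu)\geq0,\qquad H^\infty=H,
\end{equation}
and its ground state energy $E^R$.

Throughout, $d$ is large and $L$ is large depending on $d$. Constants $C,c_0>0$ depend only on the densities and masses, locally uniformly. The symbol $\ed$ stands for any quantity which is $O(d^{-p})$ for every $p$, uniformly in $L$.

\begin{thm}\label{t1}
Let $d\leq R\leq\infty$ and $D=H^R-E^R$. Then, in the sense of quadratic forms,
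\begin{equation}\label{large}
\|(|\sigma|-a_0)_+\|^2\leq\frac C{\ln d}\,D+\ed L .
\end{equation}
Moreover, for every real function $\ph$ on $\T$ with $|\ph|\leq a_1$,
\begin{equation}\label{dom}
-(\ph,\sigma)\leq\Big(1+\frac C\la\Big)D+\frac{1+C\eta}{4\ln d}\,\|\ph\|^2+C\delta L .
\end{equation}
\end{thm}

Inequality (\ref{dom}) says that on the scale $d$ the static susceptibility is asymptotically at most $1/(2\ln d)$, the value given by electrostatics alone. Our main result is the following.

\begin{thm}\label{t2}
Let $m_1,m_2>0$, and let $L\to\infty$ with $N_\al/L\to\rho_\al>0$. Put $c_\al=\sqrt{\rho_\al/m_\al}$. Then, as $d\to\infty$, both $\liminf_{L\to\infty}{\mathcal B}_L(d)$ and $\limsup_{L\to\infty}{\mathcal B}_L(d)$ are equal to
\begin{equation}\label{law}
\frac{c_1c_2}{c_1+c_2}\;\frac1{2\pi\,d^2\,(2\ln d)^{3/2}}\;\Big[1+O\Big(\frac{\ln\ln d}{\ln d}\Big)\Big].
\end{equation}
\end{thm}

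\section{PROOF OF THEOREM \ref{t1}}

The dilation $x\mapsto\rho x$ turns $H$ into $\rho$ times the operator with density $1$ and mass $m/\rho$. It multiplies $R$, $\ka$, $a_0$, $a_1$ by fixed constants, which affects none of the estimates below. So in this section $\rho=1$ and $L=N$.

\subsection{Convexity}

The configuration space decomposes according to the cyclic order of the electrons, with Dirichlet conditions in between. After relabelling, each component is the convex set
\[
\Omega=\{x\in\R^N:x_1<\dots<x_N<x_1+L\}
\]
modulo the common translation by $L$. A lower bound for an operator on $L^2(\Omega)$ implies the same bound on this quotient, as one sees with a slowly varying cut-off in the centre of mass. Put $x_{i+N}=x_i+L$ and
\[
r_{i,n}=x_{i+n}-x_i,\qquad s_{i,n}=r_{i,n}-n\qquad(n\geq1).
\]
Sums over $i$ run over one period. Note that $\sum_is_{i,n}=0$ and $s_{i,n+N}=s_{i,n}$. We drop the indices of $r$ and $s$ where possible.

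We call
\[
H_b=-\frac1{2m}\sum_i\partial_i^2+\sum_i\sum_{n\geq1}b_n(s_{i,n})
\]
{\it admissible} if each $b_n$ is convex on $(-n,\infty)$ and
\begin{equation}\label{adm}
0\leq b_n(s)\leq\frac{2s^2}{n^2(n+s)},\qquad b_1''(s)\geq3\big(1+(1+s)^2\big)^{-5/2}.
\end{equation}
For a function $f$ write $f[n,s]=f(n+s)-f(n)-f'(n)s$, and let $u_R(r)=(r^2+R^2)^{-1/2}$. Since $\sum_i s_{i,n}=0$, the operator $H$ equals $H_b$ with $b_n(s)=s^2/(n^2(n+s))$. In the same way, by Poisson summation,
\begin{equation}\label{VR}
V_R=2N\sum_{j\geq1}K_0(2\pi jR)+\sum_i\sum_{n\geq1}u_R[n,s_{i,n}],
\end{equation}
where the first term is the value for equally spaced electrons. Hence $H^R$ is, up to a constant, $H_b$ with $b_n=f_R[n,\cdot\,]$ and $f_R=1/r-u_R$. We have
\begin{equation}\label{fpp}
2r^{-3}-2(r^2+R^2)^{-3/2}\leq f_R''(r)\leq3r^{-3},
\end{equation}
so this operator is admissible for all $R\geq1$.

After separation of the centre of mass, an admissible $H_b$ is a Dirichlet operator on a bounded simplex. It has a unique positive ground state $\psi_b$, with energy $E_b$. By uniqueness $\psi_b$ is invariant under $x_i\mapsto x_{i+1}$, so $\langle s_{i,n}\rangle_b=0$. A product of bump functions supported in $|x_i-i|<1/4$ shows that $E_b\leq CN$. Therefore, using Hardy's inequality in the last step,
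\begin{equation}\label{apri}
\|\partial_i\psi_b\|^2\leq C,\qquad\sum_n\langle b_n(s_{i,n})\rangle_b\leq C,\qquad\langle r_{i,n}^{-2}\rangle_b\leq\langle r_{i,1}^{-2}\rangle_b\leq C .
\end{equation}

We use three known facts.
\begin{itemize}
\item[(F1)] The Dirichlet ground state for a convex potential on a bounded convex domain is log-concave \cite{BL2}. Linear images of log-concave measures are log-concave \cite{Pr}.
\item[(F2)] If the potential is jointly convex in the position and a parameter $h$, the ground state energy is convex in $h$. Indeed, the trace of the semigroup is log-concave in $h$ by the Trotter formula and Pr\'ekopa's theorem; see \cite{BL2}.
\item[(F3)] A real random variable $X$ with log-concave law satisfies $\Pp(|X|>t)\leq C\exp(-c_0t/\Ex|X|)$, with absolute constants \cite{Bo}.
\end{itemize}

\begin{lem}\label{shift}
Let $H_b$ be admissible. Let $q_n$ be finitely many convex functions on $\R$ with Lipschitz derivatives, such that $b_n-q_n$ is convex. Then for all real numbers $h_{i,n}$,
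\[
H_b-E_b\geq\sum_{i,n}\Big(q_n(s_{i,n})-q_n(s_{i,n}-h_{i,n})-h_{i,n}\langle q_n'(s_{i,n})\rangle_b\Big).
\]
\end{lem}

\begin{proof}
Let $E(h)$ be the ground state energy of $H_b+\sum(q_n(s-h)-q_n(s))$. It is convex by (F2). Using $\psi_b$ as a trial function at $-th$, with $t>0$, we get
\[
E(h)-E(0)\geq\frac{E(0)-E(-th)}t\geq-\frac1t\sum\langle q_n(s+th)-q_n(s)\rangle_b .
\]
Now let $t\to0$.
\end{proof}

\subsection{A priori estimates}

\begin{lem}\label{rigid}
In the ground state of any admissible operator,
\begin{equation}\label{tail}
\Pp(|s_{i,n}|>t)\leq C\exp\big(-c_0t/\ln^3(n+1)\big),
\end{equation}
and for $R\geq2$,
\begin{equation}\label{scr}
\langle V_R\rangle_b\leq CLR^{-2}\ln^6R .
\end{equation}
In particular $E^R\leq E\leq E^R+CLR^{-2}\ln^6R$.
\end{lem}

\begin{proof}
By periodicity in $n$ it suffices to prove (\ref{tail}) for $n<N$. The gap $r_{i,1}$ is positive and log-concave with mean $1$. By (F3) we can choose $\Lambda=C\ln(n+1)$ such that $\Pp(r_{i,1}\geq\Lambda)$ and $\langle(r_{i,1}-\Lambda)_+^2\rangle_b$ are at most $n^{-2}$. Put $\gamma=3(1+\Lambda^2)^{-5/2}$ and $\vartheta_i=\min(r_{i,1},\Lambda)$. For a periodic sequence $p$, let $|p|$ be its $\ell^2$ norm over one period and
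\[
F=\sum_ip_i(\vartheta_i-\langle\vartheta_i\rangle_b).
\]
We apply Lemma \ref{shift} with $q_1'(s)=\gamma\min(1+s,\Lambda)$ and $h_{i,1}=tp_i/\gamma$. Since $q_1''\leq\gamma$, it gives
\[
H_b-E_b\geq tF-\frac{t^2|p|^2}{2\gamma}.
\]
Take the expectation in $(1+\epsilon F)\psi_b$ with $t=\epsilon\mu$, keep the terms of order $\epsilon^2$, and optimize in $\mu$. The result is
\[
\langle F^2\rangle_b^2\leq\frac{|p|^2}{4m\gamma}\langle|\nabla F|^2\rangle_b\leq\frac C\gamma\,|p|^2\big(|\nabla p|^2+n^{-2}|p|^2\big),
\]
where $\nabla p$ is the discrete gradient.

Let $I$ be a set of $n$ consecutive labels and $A_j(i)=\min(1,2^{-j}{\rm dist}(i,I^c))$. Then $\one_I=\sum_{j<J}(A_j-A_{j+1})+A_J$, where we take $J=\lceil\log_2n\rceil$. Each of these $J+1$ sequences has $|p|^2\leq n$ and $|p|\,|\nabla p|\leq C$. The corresponding $F$ therefore has $L^2$ norm at most $C\Lambda^{5/4}$. Replacing the $\vartheta_i$ by the $r_{i,1}$ changes their sum over $I$ by at most $1$ in $L^2$. Hence $\langle s_{i,n}^2\rangle_b^{1/2}\leq C\ln^{9/4}(n+1)$, and (\ref{tail}) follows from (F1) and (F3).

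Next, $|u_R''(r)|\leq C(r+R)^{-3}$ implies
\[
|u_R[n,s]|\leq Cs^2(n+R)^{-3}+CR^{-3}s^2\one(|s|>n/2).
\]
Inserting this and (\ref{tail}) in (\ref{VR}) gives (\ref{scr}). For the last statement, use $V_R\geq0$ and take the ground state of $H^R$ as a trial function for $H$.
\end{proof}

\subsection{Lower bounds for $D$}

From now on $R\geq d$, $b_n=f_R[n,\cdot\,]$, and
\[
\ell=\lceil\la^{12}\rceil,\qquad M=\lfloor d/\la^2\rfloor,\qquad Z=\sum_{n=\ell}^M\frac1n=(1+O(\eta))\ln d .
\]
For $\ell\leq n\leq6M$ let $\tb_n$ be the $C^1$ function which equals $b_n$ on $[-\la,\la]$ and is affine on either side. For all other $n$ let $\tb_n=b_n$. Then $H_{\tb}$ is admissible.

By (\ref{tail}), the event $|s_{i,n}|>\la$ has probability $\ed$ in the state $\psi_{\tb}$, for $n\leq6M$. Moreover $0\leq b_n-\tb_n\leq(4s^2+2/r)\one(|s|>\la)$. By Schwarz' inequality, (\ref{apri}) and (\ref{tail}), we get $E_b\leq E_{\tb}+\ed L$. Thus
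\begin{equation}\label{split}
D+\ed L\geq H_{\tb}-E_{\tb}+\sum_{i,n}(b_n-\tb_n)(s_{i,n}).
\end{equation}
We draw two consequences.

The first is
\begin{equation}\label{pen}
P:=\sum_{n=\ell}^{6M}P_n\leq64D+\ed L,\qquad P_n=\frac1{n^2}\sum_i\frac{s_{i,n}^2}{r_{i,n}}\,\one(|s_{i,n}|>4\la).
\end{equation}
To see this, note that $(b_n-\tb_n)(s)=\int_\la^{|s|}(|s|-t)\,b_n''(t\,{\rm sgn}\,s)\,dt$ for $|s|>\la$, and that $f_R''(r)\geq r^{-3}$ for $r\leq2n$.
\begin{itemize}
\item For $4\la<s\leq n$, the range $s/4\leq t\leq s/2$ contributes at least $s^2/(64n^3)$.
\item For $s>n$, the range $n/4\leq t\leq n/2$ contributes at least $s/(64n^2)$.
\item For $s<-4\la$, the integral is at least $(|s|-\la)^2/(2rn^2)$.
\end{itemize}
In each case it is at least $s^2/(64n^2r)$.

For the second consequence let $\gamma_n=2(1-4/\la)n^{-3}$. We claim that for all numbers $|h_{i,n}|\leq n/(2\la)$,
\begin{equation}\label{lin}
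D+\ed L\geq\sum_{n=\ell}^M\sum_i\gamma_n\Big(h_{i,n}s_{i,n}-\tfrac12h_{i,n}^2\Big).
\end{equation}
By (\ref{fpp}) we have $b_n''\geq\gamma_n$ on $|s|\leq n/\la$. Let $q_n$ and $Q_n$ be the $C^1$ functions which equal $\gamma_ns^2/2$ on $|s|\leq\la$ and on $|s|\leq n/\la$, respectively, and are affine on either side. Then $\tb_n-q_n$ is convex. Also $|\langle q_n'\rangle_{\tb}|\leq\ed$, by $\langle s\rangle_{\tb}=0$ and (\ref{tail}). Lemma \ref{shift} and (\ref{split}) give
\[
D+\ed L\geq\sum_{n=\ell}^M\sum_i\big[(b_n-\tb_n+q_n)(s)-q_n(s-h)\big].
\]
Comparing second derivatives shows $b_n-\tb_n+q_n\geq Q_n$. The convex function $Q_n(s)-\gamma_nhs+\gamma_nh^2/2$ equals $\gamma_n(s-h)^2/2$ for $|s-h|\leq\la$. It lies above its tangents, and hence is at least $q_n(s-h)$ everywhere. This proves (\ref{lin}).

\subsection{Proof of (\ref{large})}

We have to pass from the variables $s_{i,n}$ to the density. Let $\ph$ be a real trigonometric polynomial with frequencies $0<|k|\leq2\ka$. For $n\leq M$ define $\ph_n$ and $\ph_n^*$ by
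\[
\ph(x)=\frac1n\int_x^{x+n}\ph_n,\qquad\ph_n^*(y)=\max_{[y,y+n]}|\ph_n| .
\]
Since $n\ka\leq1/\la$, the function $\ph_n$ is well defined, and Bernstein's inequality gives
\begin{equation}\label{bern}
\|\ph_n^*\|_p\leq(1+C/\la)\|\ph\|_p,\qquad1\leq p\leq\infty .
\end{equation}
Let $\Phi$ be a periodic primitive of $\ph_n$. For every $x\in\Omega$,
\[
n\sum_i\ph(x_i)=\sum_i\big(\Phi(x_i+n)-\Phi(x_{i+n})\big)=-\sum_is_{i,n}\int_0^1\ph_n(x_i+n+ts_{i,n})\,dt .
\]
The argument of $\ph_n$ equals $x_i+tr_{i,n}+(1-t)n$. Therefore
\begin{equation}\label{class}
\Big|\sum_i\ph(x_i)\Big|\leq\frac1n\sum_i|s_{i,n}|\,t_{i,n},\qquad t_{i,n}=\frac1{r_{i,n}}\int_{x_i}^{x_{i+n}}\ph_n^* .
\end{equation}
Observe that the intervals $[x_i,x_{i+n})$ cover $\T$ exactly $n$ times.

Now take $\ph(y)=L^{-1}\sum_{k\neq0}\chi(k/\ka)e^{iky}$. Then $\|\ph\|_1\leq C$ and $\sigma(y)=\sum_i\ph(x_i-y)$. For $\ell\leq n\leq M$, (\ref{class}) yields
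\[
|\sigma(y)|\leq\int\ph_n^*(y'-y)\,e(y')\,dy',\qquad e=\frac1n\sum_i\frac{|s_{i,n}|}{r_{i,n}}\one_{[x_i,x_{i+n})} .
\]
The terms with $|s_{i,n}|\leq4\la$ contribute at most $8\la/n$ to $e$, hence at most $a_0$ to the integral. By Jensen's inequality the remaining part of $e$ has squared norm at most $nP_n$. Young's inequality gives $n^{-1}\|(|\sigma|-a_0)_+\|^2\leq CP_n$. Summing over $n$ and using (\ref{pen}) proves (\ref{large}).

\subsection{Proof of (\ref{dom})}

We replace $\ph$ by $\chi(k/\ka)\ph$ minus its mean. This does not increase $\|\ph\|$. The left side of (\ref{dom}) becomes $-\sum_i\ph(x_i)$, and $\|\ph^{(j)}\|_\infty\leq Ca_1\ka^j$ for $j=0,1,2$. Let $\Psi\in C_c^\infty(\Omega)$ be normalized.

First consider the mean configuration $\bar x_i=\langle x_i\rangle$, which lies in $\Omega$. Let $\bar r,\bar s,t$ be the quantities in (\ref{class}) for $\bar x$, and
\[
X=\frac1Z\sum_{n=\ell}^M\frac1{n^2}\sum_i|\bar s_{i,n}|\,t_{i,n}\geq\Big|\sum_i\ph(\bar x_i)\Big| .
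\]
In (\ref{lin}) we choose $h_{i,n}=t_{i,n}\,{\rm sgn}(\bar s_{i,n})/(Zn^2\gamma_n)$. This is allowed because $t_{i,n}\leq Ca_1$. The linear term then has expectation $X$. For the quadratic term we write $n=\bar r-\bar s$ and use Jensen's inequality:
\[
\sum_it_{i,n}^2\leq\|\ph_n^*\|^2+\frac{Ca_1}n\sum_i|\bar s_{i,n}|\,t_{i,n}.
\]
With (\ref{bern}) this gives $\frac12\sum\gamma_nh^2\leq(1+C/\la)\|\ph\|^2/(4Z)+Ca_1X$. Consequently
\begin{equation}\label{mean}
\Big|\sum_i\ph(\bar x_i)\Big|\leq\Big(1+\frac C\la\Big)\Big(\langle D\rangle+\frac{\|\ph\|^2}{4Z}\Big)+\ed L .
\end{equation}

To compare $x$ with its mean we use IMS localization with Gaussians. Given finitely many smooth real functions $X_j$ of $x$, and widths $\Delta_j>0$, put
\[
\Psi_z=\Psi\prod_j(2\pi\Delta_j^2)^{-1/4}e^{-(z_j-X_j)^2/4\Delta_j^2}.
\]
Then
\begin{equation}\label{ims}
\int(\Psi_z,D\Psi_z)\,dz=\langle D\rangle+\sum_j\frac{\langle|\nabla X_j|^2\rangle}{8m\Delta_j^2}.
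\end{equation}
Let $\Ex$ refer to the probability density $|\Psi_z(x)|^2$ of $(x,z)$. Under it, $x$ has density $|\Psi|^2$, and the $z_j-X_j$ are centred Gaussians of variance $\Delta_j^2$, independent of each other and of $x$.

Divide the labels periodically into blocks $I$ of between $M$ and $2M$ consecutive integers. We localize the block centres $X_I=|I|^{-1}\sum_{j\in I}x_j$ with width $\la^3$. The last term in (\ref{ims}) is at most $CLM^{-2}\la^{-6}\leq C\delta L$. We apply (\ref{mean}) to each normalized $\Psi_z$, whose mean configuration is $\bar x(z)=\Ex(x|z)$, and average over $z$. It remains to estimate the error made in replacing $x$ by $\bar x(z)$.

The linear term of the Taylor expansion has mean zero, so
\begin{equation}\label{tay}
\Big|\Ex\sum_i\big(\ph(x_i)-\ph(\bar x_i)\big)\Big|\leq Ca_1\ka^2\sum_i\Ex\,\Gamma(x_i-\bar x_i),\qquad\Gamma(t)=\frac{t^2}{1+\ka|t|}.
\end{equation}
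The function $\Gamma$ is even and convex, and $\Gamma(t+t')\leq2\Gamma(t)+2\Gamma(t')$. By Jensen's inequality, $\Ex\Gamma(x_i-\bar x_i)\leq4\,\Ex\Gamma(x_i-\xi_i)$ for any function $\xi_i$ of $z$.

Let $I$ be the second block after the one containing $i$; the $z_I$ are extended periodically like the $X_I$. Choose $\xi_i=z_I-|I|^{-1}\sum_{j\in I}(j-i)$. Then
\[
\xi_i-x_i=(z_I-X_I)+\frac1{|I|}\sum_{j\in I}s_{i,j-i},\qquad M\leq j-i\leq6M .
\]
For $n\leq6M$ we have $r\leq\ka^{-1}+|s|$, and so $\Gamma(s)\leq16\la^2+\ka^{-1}(s^2/r)\one(|s|>4\la)$. Hence
\[
\sum_i\Ex\,\Gamma(x_i-\bar x_i)\leq CL\la^6+CM\ka^{-1}\langle P\rangle .
\]
By (\ref{par}) and (\ref{pen}), the right side of (\ref{tay}) is at most $C\delta L+C\langle D\rangle/\la$. This proves (\ref{dom}). \qed

\section{PROOF OF THEOREM \ref{t2}}

We return to general densities and write $\rho_\al$, $c_\al$ also for their values at finite $L$. Put
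\[
\theta_\al=\frac{c_\al}{c_1+c_2},\qquad c_*=\frac{c_1c_2}{c_1+c_2},\qquad v=2\ln d,\qquad R=\la d,
\]
and
\[
u(k)=2K_0(|k|R),\qquad\tw=w-u,\qquad\tw(0)=2\ln\la .
\]
On the line, $\tw$ is convolution with the positive function $u_d-u_R$. Its kernel on $\T$ therefore has $L^1$ norm $2\ln\la$, and $0<\tw\leq\min(w,2\ln\la)$. Since $\int_0^\infty tK_0(t)^2dt=\frac12$,
\begin{equation}\label{main}
\mathcal R:=\frac{c_*}{4v^{3/2}}\sum_{k\neq0}|k|\,w(k)^2\quad\mbox{satisfies}\quad\lim_{L\to\infty}\frac{\mathcal R}L=\frac{c_*}{2\pi d^2v^{3/2}} .
\end{equation}
As $\delta L\leq C\eta\mathcal R$, it suffices to show that ${\bf E}=E_1+E_2-(1+O(\eta))\mathcal R+O(\delta L)$.

\subsection{Upper bound for ${\bf E}$}

Let $\psi$ be the non-negative symmetric ground state of $H$. It is translation invariant, so each $x_i$ is uniformly distributed and independent of the gaps. For a smooth real $g$ on $\T$ with $\|g'\|_\infty\leq\frac12$, put $T(x)=x+g(x)$ and define the unitary $U_g$ by
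\[
(U_g\psi)(T(x_1),\dots,T(x_N))=\psi(x)\prod_iT'(x_i)^{-1/2}.
\]
Its generator is $-J_g$, where $J_g=\sum_i(g(x_i)\partial_i+\frac12g'(x_i))$. The next lemma is a form of the first and third moment sum rules; cf.\ \cite{Pu}.

\begin{lem}\label{sum}
Let $\bar v(k)=2\ln_+(1/|k|)+C(1+k^2)$ with $C$ large, and $\omega(k)=|k|\sqrt{\rho\bar v(k)/m}$, $\omega(0)=0$. For $g$ as above, smooth real $f$, and $k\neq0$,
\begin{gather}
(U_g\psi,(H-E)U_g\psi)\leq(1+C\|g'\|_\infty)\frac{\rho^2}2\,(g',\bar vg'),\label{sa}\\
\|J_f\psi\|^2\leq\frac{\rho m}2\,(f,\omega f),\qquad S(k):=\langle|\hat\nu(k)|^2\rangle\geq\frac{\omega(k)}{2\bar v(k)} .\label{sb}
\end{gather}
\end{lem}

\begin{proof}
For (\ref{sa}) we may take $\rho=1$. The kinetic energy of $U_g\psi$ is
\[
\frac1{2m}\sum_i\int T'(x_i)^{-2}\Big|\partial_i\psi-\frac{T''(x_i)}{2T'(x_i)}\psi\Big|^2 .
\]
Averaging over translations removes the cross term. Since $\int g'=0$, (\ref{apri}) shows that this exceeds the kinetic energy of $\psi$ by at most $C(\|g'\|^2+\|g''\|^2)$.

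In the potential energy, $r=r_{i,n}$ is replaced by $r+g(x_i+r)-g(x_i)$. Terms linear in $g$ vanish upon averaging over $x_i$. The increase is thus at most
\[
(1+C\|g'\|_\infty)\sum_k|\hat g(k)|^2\sum_n\Big\langle\frac{2(1-\cos kr_{1,n})}{r_{1,n}^3}\Big\rangle .
\]
The fraction is bounded by $\min(k^2/r,4/r^3)$. Let $b_n=s^2/(n^2r)$. For $n\leq1/|k|$ we use $\langle1/r\rangle=1/n+\langle b_n\rangle$. For $n>1/|k|$ the fraction is at most $32/n^3$ if $r\geq n/2$, and at most $4k^2b_n$ otherwise. By (\ref{apri}) the sum over $n$ is at most $k^2(\ln_+(1/|k|)+C)$. This gives (\ref{sa}).

Apply (\ref{sa}) to $g=\epsilon f$ and let $\epsilon\to0$. Lower semicontinuity of the form yields
\[
(J_f\psi,(H-E)J_f\psi)\leq\tfrac12\rho^2(f',\bar vf').
\]
Different frequencies $|k|$ contribute orthogonally to $J_f\psi$, and $J_1\psi=0$. So we may assume that $f$ has a single frequency $|k|\neq0$. Let $F$ be the sum over the $x_i$ of its primitive with mean zero. Then
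\[
(H-E)F\psi=-\frac1mJ_f\psi,\qquad(F\psi,(H-E)F\psi)=\frac\rho{2m}\|f\|^2 .
\]
Schwarz' inequality for the form of $H-E$, applied to $\|J_f\psi\|^2=-m(J_f\psi,(H-E)F\psi)$, gives the first bound in (\ref{sb}). The second follows from $\frac12\rho\|f\|^2\leq\|F\psi\|\,\|J_f\psi\|$ and $\|F\psi\|^2=S(k)\|f\|^2/k^2$.
\end{proof}

Let $y$ denote the positions in the second wire. Choose a smooth odd function $\tau$ with $0\leq\tau'\leq1$, $|\tau|\leq3a_0$, and $\tau(t)=t$ for $|t|\leq2a_0$. Define the multipliers
\[
A(k)=\frac{\theta_1}v\,\tw(k)\big(\chi(k/\ka)-\chi(kR)\big),\qquad B(k)=A(k)\chi(k/\ka).
\]
They are supported in the band $1/R\leq|k|\leq2\ka$, on which $\bar v=(1+O(\eta))v$. Let $g=g_y$ be the function with mean zero and
\[
\rho_1g'=A\,\tau(\sigma_2).
\]
Our trial function is
\begin{equation}
\Psi(x,y)=(U_{g_y}\psi_1)(x)\,\psi_2(y).
\end{equation}
The kernel of $A$ has $L^1$ norm at most $C$. Together with the inequalities of Bernstein and Bohr, this gives
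\begin{equation}\label{gb}
\|g'\|_\infty\leq Ca_0,\qquad\|g''\|_\infty\leq C\ka a_0,\qquad\|g\|_\infty\leq CRa_0 .
\end{equation}
In the rest of this subsection $\langle\,\cdot\,\rangle$ and $S$ refer to $\psi_2$. By (\ref{large}) for the unscreened operator,
\begin{equation}\label{rare}
\langle\|\sigma_2-\tau(\sigma_2)\|^2\rangle+\Big\langle\int\one(|\sigma_2|>2a_0)\Big\rangle\leq\ed L .
\end{equation}
By (\ref{scr}), with screening lengths $d$ and $1/\ka$,
\begin{equation}\label{Sb}
\sum_{k\neq0}wS\leq CL\la^2d^{-2},\qquad\sum_{0<|k|\leq4\ka}S\leq CL .
\end{equation}
We evaluate the three parts of ${\bf H}$.

{\it The first wire.} From (\ref{sa}), (\ref{gb}), (\ref{rare}) and (\ref{Sb}),
\begin{equation}\label{e1}
(\Psi,H_1\Psi)\leq E_1+\frac{1+C\eta}2\,v\sum_kB^2S+\ed L .
\end{equation}

{\it The interaction.} With $\ph=w\nu_2$, its expectation is $\langle\rho_1\int\ph(x+g(x))\,dx\rangle$. We expand in $g$. The constant term vanishes, and the linear term is
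\[
-\langle(\ph,A\tau(\sigma_2))\rangle=-\sum_kwBS+O(\ed L).
\]
The remainder is at most $C\langle\|\ph''\|\,\|g\|\,\|g\|_\infty\rangle$. Since $k^4w\leq Cd^{-4}$ and $B^2\leq w$, (\ref{Sb}) gives
\[
\langle\|\ph''\|^2\rangle\leq CL\la^2d^{-6},\qquad\langle\|g\|^2\rangle\leq R^2\langle\|g'\|^2\rangle\leq CL\la^4 .
\]
So the remainder is at most $CL\la^4a_0d^{-2}$, and
\begin{equation}\label{e2}
(\Psi,(\nu_1,w\nu_2)\Psi)\leq-\sum_kwBS+C\delta L .
\end{equation}

{\it The second wire.} The function $U_{g_y}\psi_1$ is real and normalized for each $y$. Its derivative in $y_j$ is $-U_gJ_{f_j}\psi_1$, where $f_j=h_j/(1+g')$ and $h_j=\partial_{y_j}g$. Hence, by (\ref{sb}),
\[
(\Psi,H_2\Psi)=E_2+\frac1{2m_2}\sum_j\langle\|J_{f_j}\psi_1\|^2\rangle\leq E_2+\frac{\rho_1m_1}{4m_2}\sum_j\langle(f_j,\omega_1f_j)\rangle .
\]
By (\ref{gb}), $\|f_j-h_j\|+\ka^{-1}\|(f_j-h_j)'\|\leq Ca_0\|h_j\|$. Furthermore $\omega_1\leq C\ka\sqrt v\,(1+k^2/\ka^2)$ for all $k$, while $\omega_1\geq c_0/R$ on the band, which carries $h_j$. As $\ka R\sqrt v\,a_0^2\leq\la^{-2}$, it follows that $(f_j,\omega_1f_j)\leq(1+C/\la)(h_j,\omega_1h_j)$.

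Let $\chi_\ka$ be the kernel of $\chi(k/\ka)$. Then $\rho_1h_j'=-A[\tau'(\sigma_2)\chi_\ka'(\cdot-y_j)]$. If $\tau'$ is replaced by $1$, we get $|\hat h_j|^2=B^2/(\rho_1^2L)$. The differences $d_j$ caused by this replacement satisfy
\[
\sum_j(d_j,\omega_1d_j)\leq CR^2\int\one(|\sigma_2|>2a_0)\,Y,\qquad Y=\sum_j\chi_\ka'(\cdot-y_j)^2 .
\]
The function $Y$ has frequencies $|k|\leq4\ka$, so $\langle\|Y\|^2\rangle\leq CL$ by (\ref{Sb}). By (\ref{rare}) the right side has expectation $\ed L$. Therefore
\begin{equation}\label{e3}
(\Psi,H_2\Psi)\leq E_2+(1+C\eta)\frac{c_2^2\sqrt v}{4c_1}\sum_k|k|B^2+\ed L .
\end{equation}

Now add (\ref{e1}), (\ref{e2}) and (\ref{e3}). Since $0\leq B\leq w/v$, the total coefficient of $S$ is non-positive. We may thus insert the bound $S\geq(1-C\eta)c_2|k|/(2\sqrt v)$, which (\ref{sb}) gives on the band. Writing $B=\theta_1w_0/v$ and using $1+c_2/c_1=1/\theta_1$, we obtain
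\[
{\bf E}-E_1-E_2\leq-\frac{c_*}{4v^{3/2}}\sum_{k\neq0}|k|\big(w^2-(w-w_0)^2\big)+C\eta\mathcal R+C\delta L .
\]
Here $w-w_0=u$ for $2/R\leq|k|\leq\ka$, and $0\leq w-w_0\leq w$ everywhere. Hence $\int|k|(w-w_0)^2dk\leq CR^{-2}\ln^2\la$, and we conclude that
\begin{equation}\label{up}
{\bf E}\leq E_1+E_2-(1-C\eta)\mathcal R+C\delta L .
\end{equation}

\subsection{Lower bound for ${\bf E}$}

We first remove very long and very short waves from the interaction. Let $D_\al=H_\al^R-E_\al^R$. We have
\[
{\bf H}=H_1^R+H_2^R+(\nu_1,\tw\nu_2)+\tfrac12(\nu_1+\nu_2,u(\nu_1+\nu_2)).
\]
The last term is non-negative, and $E_\al^R\geq E_\al-C\delta L$ by Lemma \ref{rigid}.

Since $e^tK_0(t)$ is decreasing, $w(k)\leq\ed\big(K_0(|k|d/2)-K_0(|k|R)\big)$ for $|k|\geq\ka$. Moreover, for each wire, $V_{d/2}-V_R=H^R-H^{d/2}\leq D+CL$. By Schwarz' inequality, replacing $\nu_\al$ by $\sigma_\al$ in the interaction costs at most $\ed(D_1+D_2+L)$. Thus
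\begin{equation}\label{red}
{\bf H}-E_1-E_2\geq(1-\ed)(D_1+D_2)+(\sigma_1,\tw\sigma_2)-C\delta L .
\end{equation}

Next we extend (\ref{dom}) to unbounded $\ph$. Let $\eta_1=Q\eta$, where the constant $Q\geq1$ is fixed below; the constants $C$ do not depend on it. Write $\ph=\ph_1+\ph_2$, where $\ph_1$ is $\ph$ truncated at $\pm a_1/2$. We apply (\ref{dom}) to $\ph_1/(1-3\eta_1)$. For $\ph_2$ we use (\ref{large}):
\[
|(\ph_2,\sigma)|\leq a_0\|\ph_2\|_1+\|\ph_2\|\,\|(|\sigma|-a_0)_+\|\leq\frac2\la\|\ph\|^2+\eta_1D+\frac{C\|\ph_2\|^2}{\eta_1\ln d}+\ed L .
\]
With $v_1=(1-C\eta_1)v$ this gives, for each wire and every real $\ph\in L^2$,
\begin{equation}\label{dom2}
(1-\eta_1)D+(\ph,\sigma)\geq-\frac{\|\ph\|^2}{2v_1}-\frac{C\,\|(|\ph|-a_1/2)_+\|^2}{\eta_1\ln d}-C\delta L .
\end{equation}

The idea is now to measure the density of a wire weakly, and to let $\ph$ depend on the result and on the other wire. Let $\al'=3-\al$ and
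\[
G_\al(k)=(1+\eta_1)\frac{\theta_{\al'}^2\tw(k)^2}{2v_1},\qquad\Sigma_\al(k)=\frac{c_\al|k|\sqrt{v_1}}{2G_\al(k)} .
\]
Given a normalized state of the two wires, we apply (\ref{ims}) for $D_\al$ to the real and imaginary parts of $\hat\sigma_\al(k)$, $0<k<2\ka$, with variances $\Sigma_\al(k)/2$. The variables $z$ are then the Fourier coefficients of $\sigma_\al+\zeta_\al$. Here $\zeta_\al$ is a real centred Gaussian field, independent of the positions, with $\Ex|\hat\zeta_\al(k)|^2=\Sigma_\al(k)$ for $0<|k|<2\ka$ and no other frequencies.

The squared gradients of the real and imaginary parts add up to $\rho_\al k^2\chi(k/\ka)^2$. So the localization error is at most $\sum_{k\neq0}c_\al^2k^2/(8\Sigma_\al)$. By our choice of $\Sigma_\al$, this error and $\Ex\|G_\al\zeta_\al\|^2/(2v_1)$ are each bounded by
\begin{equation}\label{cost}
\mathcal C_\al=\frac{c_\al}{4\sqrt{v_1}}\sum_k|k|\,G_\al(k).
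\end{equation}

For fixed $z$ and a fixed configuration of the wire $\al'$, we use (\ref{dom2}) for the wire $\al$ with
\[
\ph_\al=\theta_\al\tw\sigma_{\al'}-G_\al(\sigma_\al+\zeta_\al).
\]
Then we average and sum over $\al$. Since $\zeta_\al$ is centred and $\theta_1+\theta_2=1$, the result is the form inequality
\begin{align}
&(1-\eta_1)(D_1+D_2)+(\sigma_1,\tw\sigma_2)\nonumber\\
&\quad\geq\sum_\al\Big[(\sigma_\al,G_\al\sigma_\al)-\frac1{2v_1}\|\theta_\al\tw\sigma_{\al'}-G_\al\sigma_\al\|^2\Big]-2(\mathcal C_1+\mathcal C_2)\label{fin}\\
&\qquad-\frac C{\eta_1\ln d}\sum_\al\Ex_\zeta\|(|\ph_\al|-a_1/2)_+\|^2-C\delta L .\nonumber
\end{align}

In the first sum we use $\|f-g\|^2\leq(1+\eta_1/2)\|f\|^2+(1+2/\eta_1)\|g\|^2$. The coefficient of $|\hat\sigma_\al(k)|^2$ is then at least
\[
\frac{\theta_{\al'}^2\tw^2}{2v_1}\Big(\frac{\eta_1}2-\frac{C\tw^2}{\eta_1v_1^2}\Big).
\]
Since $\tw/v_1\leq C\eta$, this is non-negative if $Q$ is large.

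To bound the last sum, note that the kernels of $\theta_\al\tw$ and $G_\al$ have $L^1$ norm at most $2\ln\la$, and that $4a_0\ln\la\leq a_1/4$. At each point, $G_\al\zeta_\al$ is a centred Gaussian with variance at most $Cd^{-2}$. Young's inequality and (\ref{large}) therefore give
\[
\Ex_\zeta\|(|\ph_\al|-a_1/2)_+\|^2\leq C\ln^2\la\sum_\beta\|(|\sigma_\beta|-a_0)_+\|^2+\ed L\leq\frac{C\ln^2\la}{\ln d}(D_1+D_2)+\ed L .
\]
The corresponding term in (\ref{fin}) is thus at most $CQ^{-2}\eta_1(D_1+D_2)+\ed L$. We fix $Q$ so large that also $CQ^{-2}\leq\frac12$. This term is then absorbed by the part $(\eta_1-\ed)(D_1+D_2)$ of (\ref{red}) which has not been used.

Finally, $c_1\theta_2^2+c_2\theta_1^2=c_*$ and $\tw\leq w$, so (\ref{cost}) gives $2(\mathcal C_1+\mathcal C_2)\leq(1+C\eta_1)\mathcal R$. We arrive at
\begin{equation}\label{low}
{\bf E}\geq E_1+E_2-(1+C\eta_1)\mathcal R-C\delta L .
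\end{equation}
The bounds (\ref{up}) and (\ref{low}), together with (\ref{main}), prove the theorem. \qed

\section{THE CONSTANT AND THE MODEL}

\subsection{Identical wires}

In atomic units take $m_1=m_2=1$ and $\rho_1=\rho_2=1/(2r_s)$. Dividing (\ref{law}) by the total density $1/r_s$, we find that the binding energy per electron is asymptotic to
\[
\frac{\sqrt{r_s}}{16\pi\,d^2\,(\ln d)^{3/2}}
\]
for every $r_s>0$. This is the leading term of the RPA prediction \cite{DWR,DN}. There the energy is computed from the shift of the plasmon frequencies,
\[
\frac12\int\frac{dk}{2\pi}\sqrt\rho\,|k|\big(\sqrt{v+w}+\sqrt{v-w}-2\sqrt v\big),
\]
and the term of second order in $w$ is $-\lim\mathcal R/L$. Thus corrections to the RPA do not enter the leading order, however strongly correlated the wires are. Since the relative error in (\ref{law}) decays only logarithmically, this is consistent with the differences found in \cite{DN} at moderate distances.

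\subsection{A comment on the model}

As in \cite{DWR,DN}, the temperature is zero and the interaction is not retarded. The wires are strictly one-dimensional. This is essential for our lower bound, because electrons which can pass each other do not have a convex potential energy in ordered coordinates. Wires of positive thickness, and the corresponding $d^{-5/2}$ law for layers, are not covered by Theorem \ref{t2}.

\end{document}
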